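\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ND}{\textup{\textbf{(ND)}}}
\newcommand{\GA}{\textup{\textbf{(G$_\alpha$)}}}
\newcommand{\UB}[1]{\textup{\textbf{(U$_{#1}$)}}}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}{Remark}

\title{\textbf{Schauder estimates for drifted L\'evy operators in the supercritical case: the exact range and the exact loss}}
\author{Claude}
\date{Autonomous unpublished manuscript}

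\begin{document}
\maketitle

\begin{abstract}
We study the sum of an arbitrary L\'evy generator $L$, with symbol $-\psi$, and a possibly unbounded, locally $\beta$-H\"older drift. Let $\alpha\in(0,1)$ and $\alpha+\beta>1$. Without drift, the parabolic Schauder estimate of order $\alpha+\beta$ is equivalent to the bound $\|DP_t\|_{\infty\to\infty}\lesssim t^{-1/\alpha}$ on the semigroup. We determine when this bound also suffices in the presence of a drift: in the class $\re\psi(\xi)\lesssim 1+|\xi|^\gamma$ it does if and only if $\beta\ge\gamma(1-\alpha)/\alpha$. In particular, the estimate holds on the whole range $\alpha+\beta>1$ whenever $\re\psi(\xi)\asymp|\xi|^\alpha$ at infinity, and it is stable under the addition of any L\'evy generator. Under the sole assumption $\re\psi(\xi)\gtrsim|\xi|^\alpha$ at infinity, we prove well-posedness and the Schauder estimate up to a factor $|\log r|^{1-\alpha/2}$ in the modulus of continuity of the gradient. Below the threshold this factor is attained, by an operator which has no loss without drift.
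\end{abstract}

\section{Statement of the problem and main results}

Fix $T>0$. This work concerns the global regularity of the solutions to
\begin{equation}\label{PDE}
\begin{aligned}
\p_tu(t,x)+Lu(t,x)+F(t,x)\cdot Du(t,x)&=-f(t,x)&&\text{on }[0,T)\times\R^d,\\
u(T,x)&=g(x)&&\text{on }\R^d,
\end{aligned}
\end{equation}
where $L$ generates a L\'evy process with characteristic exponent $\psi$ and semigroup $(P_t)$. The drift $F:[0,T]\times\R^d\to\R^d$ is Borel and locally bounded, and for some $K_0>0$
\begin{equation}\label{drift}
|F(t,x)-F(t,y)|\le K_0|x-y|^\beta,\qquad t\in[0,T],\ |x-y|\le1 .
\end{equation}
Throughout the paper
\[
\alpha\in(0,1),\qquad \beta\in(1-\alpha,1).
\]
The index $\alpha$ measures the smoothing effect of $L$. As $\alpha<1$, the drift is not a lower order term. By the Schauder estimate we mean
\begin{equation}\label{SCH}
\|u\|_{L^\infty([0,T],C_b^{\alpha+\beta})}\le C\big(\|g\|_{C_b^{\alpha+\beta}}+\|f\|_{L^\infty([0,T],C_b^\beta)}\big).
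\end{equation}

Chaudru de Raynal, Menozzi and Priola \cite{CMP} proved \eqref{SCH} under a moment bound on the heat kernel of $L$ and a weighted integrability condition $(\mathscr P_\beta)$ on its first two derivatives. For $F=0$ much less is needed: \eqref{SCH} is then equivalent to the gradient bound $\|DP_t\varphi\|_\infty\le Ct^{-1/\alpha}\|\varphi\|_\infty$. The best conceivable form of their theorem would say that this bound gives \eqref{SCH} for every drift satisfying \eqref{drift}.

We settle this question. The answer depends on the \emph{upper} growth index $\gamma$ of $\re\psi$, which plays no role when $F=0$. It is positive when $\beta\ge\gamma(1-\alpha)/\alpha$, including the case of equality and without smallness of $K_0$. It is negative in all the other cases, and we then compute the worst possible loss of regularity.

\medskip\noindent\textbf{Related results.}
For the fractional Laplacian and a bounded drift, local estimates of order $\alpha+\beta$ are due to Silvestre \cite{Sil}. For general non-degenerate symmetric stable operators, such as the cylindrical one, condition $(\mathscr P_\beta)$ of \cite{CMP} requires $\beta<\alpha$, hence $\alpha>1/2$. The same restriction appears in Hao, Wang and Wu \cite{HWW}, who allow variable coefficients. Ling and Zhao \cite{LingZ} treat all $\alpha$ for absolutely continuous stable-like kernels. Estimates in $L^p$-based Besov spaces for singular measures dominating a stable one were obtained by Chen, Zhang and Zhao \cite{CZZ}; see also \cite{Zhao}.

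The closest result is the recent one of Li and Zhao \cite{LiZ}. They prove the a priori estimate \eqref{SCH} on the whole range $\alpha+\beta>1$ for every non-degenerate $\alpha$-stable operator and bounded H\"older drifts. They also indicate an extension to kernels lying between two stable L\'evy measures. Their proof combines a conic Littlewood--Paley decomposition with a maximum principle along rays, which uses the polar form of the stable measure. We do not compare the L\'evy measure with a stable one.

For general L\'evy generators without drift, K\"uhn \cite{Kuhn} derived elliptic Schauder estimates from the gradient bound. Priola \cite{Pri} included a bounded drift when $\alpha\ge1$ and $\alpha$ is the Blumenthal--Getoor index. For $\alpha<1$, Chen, Song and Zhang \cite{CSZ} use a pointwise weighted gradient bound involving a parameter $\delta\le 1$, and obtain H\"older continuity of $Du$ of any order below $\beta-(1-\alpha)/\delta$. In their example of a cylindrical process with indices between $\alpha$ and $\gamma$ one has $\delta=\alpha/\gamma$. The number $\gamma(1-\alpha)/\alpha$ thus already occurs there, in a sufficient condition for a weaker conclusion.

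\medskip\noindent\textbf{Outline of the approach.}
We cut $u$ into pieces $v$ whose spectrum lies in a ball $B(\xi,\delta|\xi|)$. This decomposition and the associated commutator estimate are essentially those of \cite{LiZ}; see also \cite{CZZ,LingZ}. What is new is the way each piece is estimated.

Although $v$ oscillates at frequency $|\xi|$, the function $|v|^2$ only varies at frequency $\delta|\xi|$. We therefore freeze the drift along a flow, as in \cite{KP,CMP}, but in the equation for $|v|^2$. The freezing error then carries the factor $\delta$, which is at our disposal. The Poincar\'e inequality for infinitely divisible laws converts the driftless gradient bound into dissipation for $|v|^2$. If only a lower bound on $\re\psi$ is known, we use instead a weighted energy estimate for $\exp(p\re v)$ with $p\asymp\log|\xi|$.

In the counterexample, the L\'evy process regularizes at small scales only through near-cancellations between much larger jumps. The drift rescales jumps occurring at different times by slightly different factors, and this destroys the cancellations.

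\medskip\noindent\textbf{Organization of the paper.}
The assumptions and the theorems are given in the rest of this section. The a priori estimates occupy Section \ref{S2}, and existence is obtained in Section \ref{S3}. Section \ref{S4} deals with the gradient bound and its necessity, and Section \ref{S5} with the counterexample. Two standard lemmas are proved in Appendix \ref{APP}.

\subsection{Setting}

\subsubsection{Operators considered}

A L\'evy generator acts on $\varphi\in C_b^\infty(\R^d)$ by
\[
L\varphi(x)=b\cdot D\varphi(x)+\tfrac12\tr\big(AD^2\varphi(x)\big)+\int_{\R^d}\big[\varphi(x+z)-\varphi(x)-\mathbf 1_{|z|\le1}\,z\cdot D\varphi(x)\big]\nu(dz),
\]
where $b\in\R^d$, $A$ is a symmetric non-negative matrix and $\int(1\wedge|z|^2)\nu(dz)<\infty$. We write $Z$ for the associated process, $P_t\varphi(x)=\E\varphi(x+Z_t)$ and $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. Thus
\[
\re\psi(\xi)=\tfrac12A\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,\nu(dz).
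\]
For complex $\varphi$ we set $|D\varphi|=\sup_{|e|=1}|\p_e\varphi|$, and
\[
\Gamma(\varphi)=L|\varphi|^2-2\re(\bar\varphi L\varphi)=AD\varphi\cdot\overline{D\varphi}+\int|\varphi(\cdot+z)-\varphi|^2\nu(dz)\ge0 .
\]
We shall use the following three conditions, in which $\Lambda\ge1$ is some constant and $\gamma\in[\alpha,2]$.
\begin{itemize}
\item[\ND] $\re\psi(\xi)\ge\Lambda^{-1}|\xi|^\alpha$ for $|\xi|\ge\Lambda$.
\item[\GA] $\|DP_t\varphi\|_\infty\le\Lambda t^{-1/\alpha}\|\varphi\|_\infty$ for $t\in(0,1]$ and $\varphi\in C_b^\infty(\R^d)$.
\item[\UB{\gamma}] $\re\psi(\xi)\le\Lambda(1\vee|\xi|)^\gamma$ for $\xi\in\R^d$.
\end{itemize}
Every L\'evy generator satisfies \UB{2}. Condition \UB{\gamma} holds if $A=0$ and $\int(1\wedge|z|^\gamma)\nu(dz)<\infty$.

\subsubsection{Operators of order $\alpha$}

The next statement is proved in Section \ref{S4}. Its second point is known from Schilling, Sztonyk and Wang \cite{SSW}.

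\begin{PROP}\label{P1}
Up to a change of $\Lambda$:
\begin{enumerate}
\item[(i)] \GA{} implies \ND;
\item[(ii)] \ND{} and \UB{\alpha} imply \GA;
\item[(iii)] the assumptions \textup{(NDa)} and \textup{(NDb)} of \cite{CMP} imply \ND{} and \UB{\alpha}.
\end{enumerate}
\end{PROP}

Conditions \ND{} and \UB{\alpha} together say that $\re\psi(\xi)\asymp|\xi|^\alpha$ at infinity. This is the case for all non-degenerate stable operators, symmetric or not, and for their truncated, tempered and relativistic versions. It is also the case for $\nu=\sum_{i\le d}\sum_{k\ge1}2^{k\alpha}\delta_{2^{-k}e_i}$, which is purely atomic and dominates no stable measure.

\subsubsection{H\"older spaces and smoothness assumptions}

For $s\in(0,2)\setminus\{1\}$, $C_b^s$ is the usual space of bounded H\"older functions on $\R^d$. The space $L^\infty([0,T],C_b^s)$ consists of the Borel functions whose $C_b^s$ norm in $x$ is bounded in $t$. The symbol $\|\cdot\|_\infty$ denotes the supremum over all the variables. We always assume that $F$ satisfies \eqref{drift} and that
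\[
\mathcal N:=\|g\|_{C_b^{\alpha+\beta}}+\|f\|_{L^\infty([0,T],C_b^\beta)}<\infty .
\]
Finally we put
\[
\omega_u(r)=\sup\{|Du(t,x)-Du(t,y)|:\ t\in[0,T],\ |x-y|\le r\}.
\]

\subsection{Main results}

Since $L$ may have order larger than $\alpha+\beta$, the equation is read in the sense of distributions in $x$. A \emph{solution} of \eqref{PDE} is a function $u$ such that $u$ and $Du$ are bounded and continuous on $[0,T]\times\R^d$ and, for every Schwartz function $\eta$ and all $(t,x)$,
\begin{equation}\label{weak}
\eta*u(t,x)=\eta*g(x)+\int_t^T\big[L(\eta*u)+\eta*(F\cdot Du+f)\big](s,x)\,ds .
\end{equation}
Convolutions are taken in space. In the framework of \cite{CMP}, where $A=0$ and $\int(1\wedge|z|)\nu(dz)<\infty$, the function $Lu$ is bounded and continuous. Then \eqref{weak} is equivalent to the pointwise equation integrated in time.

\begin{THM}[Schauder estimates]\label{T1}
Let $L=L^0+L^1$, where $L^1$ is any L\'evy generator and $L^0$ is a L\'evy generator satisfying \GA{} and \UB{\gamma}. If
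\begin{equation}\label{balance}
\beta\ge\gamma\,\frac{1-\alpha}{\alpha},
\end{equation}
then \eqref{PDE} has a unique solution, and \eqref{SCH} holds with $C=C(d,\alpha,\beta,\gamma,\Lambda,K_0,T)$.

Conversely, let $L$ be any L\'evy generator such that \eqref{SCH} holds for all solutions of \eqref{PDE} with $F=0$. Then $L$ satisfies \GA.
\end{THM}

\begin{THM}[Well-posedness under the lower bound alone]\label{T2}
Let $L$ be any L\'evy generator satisfying \ND. Then \eqref{PDE} has a unique solution. There is $C=C(d,\alpha,\beta,L,K_0,T)$ such that $\|u\|_\infty+\|Du\|_\infty\le C\mathcal N$ and
\begin{equation}\label{LOG}
\omega_u(r)\le C\mathcal N\,r^{\alpha+\beta-1}|\log r|^{1-\alpha/2},\qquad r\in(0,1/2].
\end{equation}
\end{THM}

\begin{THM}[Optimality]\label{T3}
Let $\gamma\in(\alpha,2]$ and $\beta<\gamma(1-\alpha)/\alpha$. For all $d\ge1$ and $T,K_0>0$ there exist a symmetric pure jump L\'evy generator satisfying \GA{} and $\int|z|^\gamma\nu(dz)<\infty$, a bounded drift satisfying \eqref{drift}, and $f\in L^\infty([0,T],C_b^\beta)$, such that the solution of \eqref{PDE} with $g=0$ satisfies
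\[
\limsup_{r\to0}\frac{\omega_u(r)}{r^{\alpha+\beta-1}|\log r|^{1-\alpha/2}}>0 .
\]
If $\gamma(1-\alpha)/\alpha>1$, one may take instead a linear drift $F(t,x)=c(t)x$ with $|c|\le K_0$.
\end{THM}

Theorems \ref{T1} and \ref{T3} give the answer announced above.

\begin{COR}\label{C1}
Let $\gamma\in[\alpha,2]$. The following assertion is true if and only if \eqref{balance} holds: a L\'evy generator satisfying \UB{\gamma} obeys the Schauder estimate \eqref{SCH} for every drift as in \eqref{drift} exactly when it satisfies \GA.
\end{COR}

\begin{REM}
For $\gamma=\alpha$, condition \eqref{balance} is automatic. By Proposition \ref{P1}, Theorem \ref{T1} therefore contains the main theorems of \cite{CMP} and the estimate \eqref{SCH} for the stable operators of \cite{LiZ}. Under \UB{\alpha} it shows that \ND{} is necessary and sufficient. The term $L^1$ allows any L\'evy measure which dominates one of order $\alpha$. An example is $-\sum_k(-\p_{x_k}^2)^{\alpha_k/2}$ with $\alpha\le\alpha_k<2$. At the other end, for $\gamma=2$, the condition \GA{} is sufficient for \emph{all} L\'evy generators if and only if $\beta\ge2(1-\alpha)/\alpha$.
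\end{REM}

\begin{REM}
Corollary \ref{C1} is a statement on the classes \UB{\gamma}. When \eqref{balance} fails, we do not characterize the individual operators for which \eqref{SCH} survives. We do not consider $x$-dependent kernels or the range $\alpha+\beta\le1$.
\end{REM}

\section{Proof of the a priori estimates}\label{S2}

In this section $u$ is a solution of \eqref{PDE}. Constants $c,C>0$ may change from line to line.

\subsection{Localization in frequency and representation formulas}

Cutting a segment into pieces of length at most one, we get from \eqref{drift}
\begin{equation}\label{driftglobal}
|F(t,x)-F(t,y)|\le K_0(|x-y|^\beta+|x-y|),\qquad x,y\in\R^d .
\end{equation}
Let $\varrho_\varepsilon$, $\varepsilon\le1$, be a standard mollifier supported in $B(0,\varepsilon)$, and let $F^\varepsilon=\varrho_\varepsilon*F$. Then
\begin{equation}\label{moll}
\|F^\varepsilon-F\|_\infty\le K_0\varepsilon^\beta,\qquad\|DF^\varepsilon\|_\infty\le CK_0\varepsilon^{\beta-1}.
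\end{equation}
For a complex Schwartz function $\eta$, the function $v=\eta*u$ has bounded continuous spatial derivatives of all orders. By \eqref{weak} it solves, in the time-integrated sense,
\begin{equation}\label{veq}
\p_tv+Lv+F\cdot Dv=-h,
\end{equation}
where $h(t,x)=\eta*f(t,x)+\int\eta(y)[F(t,x-y)-F(t,x)]\cdot Du(t,x-y)\,dy$. Hence
\begin{equation}\label{comm}
\|h-\eta*f\|_\infty\le K_0\|Du\|_\infty\int|\eta(y)|(|y|^\beta+|y|)\,dy .
\end{equation}
The function $\p_tv$ is locally bounded, and continuous in $x$ uniformly in $t$. So It\^o's formula applies to $v$ and $|v|^2$, as one sees by mollifying in time. The local martingales it produces are martingales, because $v$ and $Dv$ are bounded.

\begin{lem}[Maximum principle and representation]\label{Lmax}
We have
\[
\|v(t,\cdot)\|_\infty\le\|v(T,\cdot)\|_\infty+(T-t)\|h\|_\infty,\qquad\|u\|_\infty\le\|g\|_\infty+T\|f\|_\infty .
\]
If $F$ is Lipschitz in $x$, uniformly on $[t,t']$, and $X_s=x+\int_t^sF(\sigma,X_\sigma)d\sigma+Z_s-Z_t$, then
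\begin{equation}\label{FK}
u(t,x)=\E\Big[u(t',X_{t'})+\int_t^{t'}f(s,X_s)\,ds\Big].
\end{equation}
\end{lem}

\begin{proof}
Apply It\^o's formula to $v$ along the solution of $dX=F^\varepsilon(s,X)ds+dZ$. This gives the first bound up to an error $CTK_0\varepsilon^\beta\|Dv\|_\infty$, and we let $\varepsilon\to0$. For $\eta=\varrho_\varepsilon$ we have $v\to u$ and, by \eqref{comm}, $h\to f$ uniformly. This yields the second bound. Formula \eqref{FK} follows in the same way from It\^o's formula for $v(s,X_s)$.
\end{proof}

For $\xi\ne0$ and $\delta\in(0,1/2]$, let $\B(\xi,\delta)$ be the space of bounded continuous $\varphi:\R^d\to\mathbb C$ whose Fourier transform is supported in the closed ball $B(\xi,\delta|\xi|)$. It is stable under convolution with finite measures. Write $\lambda=|\xi|$ and $\varphi=e^{i\xi\cdot x}a$. Bernstein's inequality for functions of exponential type gives $\|\p_e^ka\|_\infty\le(\delta\lambda)^k\|a\|_\infty$ for unit vectors $e$. Therefore, for $\varphi\in\B(\xi,\delta)$,
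\begin{gather}
\tfrac12\lambda\|\varphi\|_\infty\le\|D\varphi\|_\infty\le2\lambda\|\varphi\|_\infty,\qquad\big\|D|\varphi|^2\big\|_\infty\le2\delta\lambda\|\varphi\|_\infty^2,\label{B1}\\
\|\varphi(\cdot+y)-e^{i\xi\cdot y}\varphi\|_\infty\le\delta\lambda|y|\,\|\varphi\|_\infty,\qquad\|\p_{\xi/\lambda}^2\varphi+\lambda^2\varphi\|_\infty\le3\delta\lambda^2\|\varphi\|_\infty .\label{B2}
\end{gather}

Let $(\Delta_j)_{j\ge0}$ be the usual Littlewood--Paley blocks, see \cite[Chapter 2]{BCD}. For $j\ge1$ the multiplier of $\Delta_j$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Given $\delta$, a smooth partition of unity of the annulus $\{1/2\le|\xi|\le2\}$ provides finitely many points $\xi_m$ of this annulus and Schwartz functions $\eta_m$ such that, for bounded $\varphi$ and $j\ge1$,
\begin{equation}\label{LP}
\Delta_j\varphi=\sum_m\Delta_{j,m}\varphi,\qquad\Delta_{j,m}\varphi:=2^{jd}\eta_m(2^j\cdot)*\varphi\in\B(2^j\xi_m,\delta).
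\end{equation}
All the moments of $\eta_m$ vanish, so $\|\Delta_{j,m}\varphi\|_\infty\le C2^{-js}\|\varphi\|_{C_b^s}$.

\subsection{Control of one frequency under the gradient bound}

We need two classical facts, whose proofs are recalled in Appendix \ref{APP}. The second one is the Poincar\'e inequality for infinitely divisible laws, see Chen \cite{Chen}.

\begin{lem}[Small and large jumps]\label{Lsplit}
Assume \UB{\gamma}. There is $R=R(d,\gamma,\Lambda)$ with the following property. If $\tau>0$ and $r:=R\tau^{1/\gamma}\le1$, then $Z_s=b_rs+M_s+N_s$, where $b_r\in\R^d$ and $M,N$ are independent L\'evy processes such that
\[
\P(N_\tau\ne0)\le\tfrac18,\qquad\E|M_s|^2\le r^2\quad\text{for }s\le3\tau .
\]
\end{lem}

\begin{lem}[Poincar\'e inequality]\label{Lpoin}
For every L\'evy generator, $\varphi\in C_b^\infty(\R^d,\mathbb C)$ and $s>0$, we have $P_s|\varphi|^2-|P_s\varphi|^2\le sP_s\Gamma(\varphi)$.
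\end{lem}

\begin{PROP}\label{PA}
Under the assumptions of the first part of Theorem \ref{T1} there are $\delta\in(0,1/2]$, $\lambda_0$ and $C$, depending only on $d,\alpha,\beta,\gamma,\Lambda,K_0$, with the following property. If $v$ is as in \eqref{veq}, $\lambda=|\xi|\ge\lambda_0$ and $v(t,\cdot)\in\B(\xi,\delta)$ for all $t$, then
\[
\|v\|_\infty\le\|v(T,\cdot)\|_\infty+C\lambda^{-\alpha}\|h\|_\infty .
\]
\end{PROP}

\begin{proof}
Put $V=\|v\|_\infty$, $\tau=(8\Lambda/\lambda)^\alpha$ and $r=R\tau^{1/\gamma}$. We take $\lambda_0$ so large that $\tau\le1$ and $r\le1$.

\smallskip\noindent\emph{(i) Smoothing by the small jumps.}
Write $Z=Z^0+Z^1$, with independent processes generated by $L^0$ and $L^1$. For $\varphi\in\B(\xi,\delta)$, \eqref{B1} and \GA{} give
\[
\|P^0_\tau\varphi\|_\infty\le2\lambda^{-1}\Lambda\tau^{-1/\alpha}\|\varphi\|_\infty=\tfrac14\|\varphi\|_\infty .
\]
Apply Lemma \ref{Lsplit} to $Z^0$, and let $P^M$ be the semigroup of $M$. Removing $N_\tau$ costs at most $\frac28\|\varphi\|_\infty$, and the shift $b_r\tau$ does not change the norm. Hence
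\begin{equation}\label{half}
\|P^M_s\varphi\|_\infty\le\|P^M_\tau\varphi\|_\infty\le\tfrac12\|\varphi\|_\infty,\qquad s\ge\tau,\ \varphi\in\B(\xi,\delta).
\end{equation}
We have $Z=M+Y$, where $Y$ is a L\'evy process independent of $M$. In particular $\Gamma\ge\Gamma^M$.

\smallskip\noindent\emph{(ii) Freezing along a random flow.}
Fix $x\in\R^d$ and $t\le T-3\tau$. Define
\[
\theta_s=x+Y_s+\int_0^sF^r(t+\sigma,\theta_\sigma)\,d\sigma,\qquad X_s=\theta_s+M_s,\qquad s\in[0,3\tau].
\]
The first equation is solved pathwise, so $\theta$ is independent of $M$. (A similar conditioning on part of the noise is used in \cite{CSZ}.) By \eqref{driftglobal}, \eqref{moll} and Lemma \ref{Lsplit},
\[
\E|F^r(t+s,\theta_s)-F(t+s,X_s)|\le3K_0r^\beta .
\]
From \eqref{veq} we get $(\p_t+L+F\cdot D)|v|^2=\Gamma(v)-2\re(\bar vh)$. Let $m(s)=\E|v(t+s,X_s)|^2$. By It\^o's formula and \eqref{B1}, $m$ is absolutely continuous and, for a.e.\ $s$,
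\begin{equation}\label{mprime}
m'(s)\ge\E\,\Gamma(v)(t+s,X_s)-\mathcal R,\qquad\mathcal R:=2V\|h\|_\infty+6\delta\lambda K_0r^\beta V^2 .
\end{equation}
In particular $m\ge m_*:=m(0)-3\tau\mathcal R$ on $[0,3\tau]$.

\smallskip\noindent\emph{(iii) Dissipation.}
Condition on $\theta_s$, and apply Lemma \ref{Lpoin} to $M$ and $\varphi=v(t+s,\cdot)$. With \eqref{half} this gives
\[
\E\,\Gamma(v)(t+s,X_s)\ge\frac1s\Big(m(s)-\frac{V^2}4\Big)^+,\qquad s\in[\tau,3\tau].
\]
We integrate \eqref{mprime} over $[0,3\tau]$ and use $\log3>1$:
\[
V^2\ge m(3\tau)\ge m_*+(\log3)\Big(m_*-\frac{V^2}4\Big)^+\ge2m_*-\frac{V^2}4 .
\]
Since $m(0)=|v(t,x)|^2$, we have shown that
\[
|v(t,x)|^2\le\tfrac58V^2+6\tau V\|h\|_\infty+18\delta K_0\,\lambda\tau r^\beta\,V^2 .
\]
Now $\lambda\tau r^\beta=8\Lambda R^\beta\tau^{1+\beta/\gamma-1/\alpha}$, and \eqref{balance} says precisely that the last exponent is non-negative. We choose $\delta\le1/2$ with $144\,\delta K_0\Lambda R^\beta\le1/8$. Then
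\[
|v(t,x)|^2\le\tfrac34V^2+6\tau V\|h\|_\infty,\qquad t\le T-3\tau .
\]
If $V$ is the supremum of $|v|$ over these times, then $V\le24\tau\|h\|_\infty$. Otherwise it is the supremum over $t>T-3\tau$, and Lemma \ref{Lmax} gives $V\le\|v(T,\cdot)\|_\infty+3\tau\|h\|_\infty$.
\end{proof}

Condition \eqref{balance} was only used for the term containing $K_0$. It is not needed when $F=0$, and in that case \GA{} alone gives \eqref{SCH}.

\subsection{Control of one frequency under the lower bound on the symbol}

The next argument is a relative of the $L^p$ energy estimates of \cite{CZZ}. Here $p$ grows with the frequency, and we have to find the optimal dependence on $p$.

\begin{PROP}\label{PB}
Assume \ND{} and let $\delta=1/20$. There are $\lambda_0$ and $C$, depending only on $d,\alpha,\beta,L,K_0$, with the following property. If $v$ is as in \eqref{veq}, $\lambda=|\xi|\ge\lambda_0$ and $v(t,\cdot)\in\B(\xi,\delta)$ for all $t$, then
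\[
\|v\|_\infty\le\|v(T,\cdot)\|_\infty+C\lambda^{-\alpha}(\log\lambda)^{1-\alpha/2}\|h\|_\infty .
\]
\end{PROP}

\begin{proof}
Normalize $\|v\|_\infty=1$, and set
\[
p=10\,d\log\lambda,\qquad\kappa=(\lambda\sqrt p)^\alpha .
\]
Take any point $(t,x_0)$ with $|v(t,x_0)|>0.9$. After multiplying $v$ by a constant of modulus one, we may suppose that $w=\re v$ satisfies $w(t,x_0)>0.9$.

\smallskip\noindent\emph{(i) A weighted energy inequality.}
Let $\tilde L$ be obtained from $L$ by deleting $b$ and the jumps larger than one. Let $\tilde\Gamma,\tilde\psi$ be the associated objects, and put $G=b+F^{1/\lambda}$. By \eqref{moll} and \eqref{B1},
\[
(\p_s+\tilde L+G\cdot D)w=-\tilde h,\qquad\|\tilde h\|_\infty\le\|h\|_\infty+C\lambda^{1-\beta},\qquad\|DG\|_\infty\le C\lambda^{1-\beta}.
\]
Let $\Phi=e^{pw/2}$. The chain rule and the inequality $e^y-1-y\ge(e^{y/2}-1)^2$ yield
\[
(\p_s+\tilde L+G\cdot D)\Phi^2\ge\tilde\Gamma(\Phi)-p\|\tilde h\|_\infty\Phi^2 .
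\]
Let $\dot\theta_s=G(s,\theta_s)$ with $\theta_t=x_0$. For $s\in[t,T]$ set
\[
\chi(s,x)=(1+|x-\theta_s|^2)^{-d},\qquad E(s)=\int\chi^2\Phi^2dx,\qquad I(s)=\int\chi^2\,\tilde\Gamma(\Phi)\,dx .
\]
For $|z|\le1$, the values of $\chi$ and of its first two derivatives at $x+z$ are bounded by $C\chi(s,x)$. Also $|x-\theta_s|\,|D\chi|\le C\chi$. Hence
\[
|\tilde L^*\chi^2|+\big|\chi^2\operatorname{div}G+(G(s,x)-G(s,\theta_s))\cdot D\chi^2\big|\le C\lambda^{1-\beta}\chi^2 .
\]
Integrating by parts, we obtain for a.e.\ $s$
\begin{equation}\label{energy}
E'\ge I-\big(p\|h\|_\infty+Cp\lambda^{1-\beta}\big)E .
\end{equation}

\smallskip\noindent\emph{(ii) Lower bound for $I$.}
The function $W=\chi\Phi$ belongs to $H^1(\R^d)$ and satisfies $\tilde\Gamma(W)\le C\chi^2\tilde\Gamma(\Phi)+CW^2$. By Plancherel's identity, $\int\tilde\Gamma(W)=2\int\re\tilde\psi\,|\hat W|^2$. By \ND, $|\zeta|^\alpha\le C(1+\re\tilde\psi(\zeta))$ on $\R^d$. Since $|e^{i\zeta\cdot y}-1|^2\le4|\zeta|^\alpha|y|^\alpha$, we get
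\[
\|W(\cdot+y)-W\|_{L^2}^2\le C|y|^\alpha(I+E).
\]
For $|y|\le1$ we have $|\chi(\cdot+y)-\chi|\le C|y|\chi(\cdot+y)$, and therefore
\begin{equation}\label{transl}
\int\chi^2|\Phi(\cdot+y)-\Phi|^2dx\le C|y|^\alpha(I+E).
\end{equation}

We use this with $\pm y$, where $y=(\lambda\sqrt p)^{-1}\xi/\lambda$, so that $|y|^\alpha=1/\kappa$. Suppose $w(s,x)\ge1/2$. By \eqref{B1}, $w\ge1/2-2/\sqrt p\ge0.4$ on the segment $[x-y,x+y]$ when $\lambda$ is large. By \eqref{B2}, $\p^2_{\xi/\lambda}w\le-\lambda^2/4$ on this segment. Thus
\[
w(s,x+y)+w(s,x-y)-2w(s,x)\le-\frac1{4p},
\]
and $\Phi(s,x\pm y)\le e^{-1/16}\Phi(s,x)$ for at least one of the signs. It follows that, at every point,
\[
\Phi^2\le e^{p/2}+C\sum_\pm|\Phi(\cdot\pm y)-\Phi|^2 .
\]
Together with \eqref{transl}, this gives a constant $C_*=C_*(d,\alpha,L)$ such that
\begin{equation}\label{gap}
E\le C_*e^{p/2}+C_*\kappa^{-1}(I+E).
\end{equation}

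\smallskip\noindent\emph{(iii) Conclusion.}
Let $\tau=4C_*p/\kappa=C\lambda^{-\alpha}(\log\lambda)^{1-\alpha/2}$. If $\tau\|h\|_\infty\ge1$ there is nothing to prove, so assume $p\|h\|_\infty\le\kappa/(4C_*)$. Since $1-\beta<\alpha$, we also have $1+Cp\lambda^{1-\beta}\le\kappa/(4C_*)$ for large $\lambda$. Then \eqref{energy} and \eqref{gap} give $E'\ge\kappa E/(2C_*)-\kappa e^{p/2}$. Consequently
\[
E'\ge pE/\tau\qquad\text{whenever }E\ge4C_*e^{p/2}.
\]
At time $t$ we have $w\ge0.8$ on $B(x_0,1/(20\lambda))$. So $E(t)\ge c\lambda^{-d}e^{0.8p}=ce^{0.7p}$, which exceeds $4C_*e^{p/2}$ for large $\lambda$. If $t+\tau\le T$, we get $E(t+\tau)\ge ce^{1.7p}$. For large $\lambda$ this is impossible, because $w\le1$ implies $E\le Ce^p$.

Hence $|v|$ can exceed $0.9$ only at times $t>T-\tau$. Lemma \ref{Lmax} now gives $1\le\|v(T,\cdot)\|_\infty+\tau\|h\|_\infty$.
\end{proof}

\subsection{Final derivation of the estimates of Theorems \ref{T1} and \ref{T2}}

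Let $\ell_j=1$ in the setting of Theorem \ref{T1}, and $\ell_j=(1+j)^{1-\alpha/2}$ in that of Theorem \ref{T2}. Take $\delta$ from Proposition \ref{PA} or \ref{PB} respectively, and apply that proposition to $v=\Delta_{j,m}u$. By \eqref{comm},
\[
\|h\|_\infty\le C2^{-j\beta}(\mathcal N+\|Du\|_\infty),\qquad\|v(T,\cdot)\|_\infty\le C2^{-j(\alpha+\beta)}\mathcal N .
\]
Summing over $m$, we find $j_0$ such that
\begin{equation}\label{blocks}
\|\Delta_ju\|_\infty\le C\ell_j2^{-j(\alpha+\beta)}(\mathcal N+\|Du\|_\infty),\qquad j\ge j_0 .
\end{equation}
For $j_1\ge j_0$, Bernstein's inequality then gives
\[
\|Du\|_\infty\le C2^{j_1}\|u\|_\infty+C(\mathcal N+\|Du\|_\infty)\sum_{j>j_1}\ell_j2^{-j(\alpha+\beta-1)} .
\]
The series converges, and $\|Du\|_\infty$ is finite by the definition of a solution. Taking $j_1$ large and using Lemma \ref{Lmax}, we obtain $\|u\|_\infty+\|Du\|_\infty\le C\mathcal N$. Thus $\|\Delta_ju\|_\infty\le C\mathcal N\ell_j2^{-j(\alpha+\beta)}$ for all $j\ge0$, and
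\[
\omega_u(r)\le C\mathcal N\sum_{j\ge0}\ell_j2^{-j(\alpha+\beta-1)}\min(1,2^jr).
\]
Since $0<\alpha+\beta-1<1$, splitting the sum at $2^j\approx1/r$ gives \eqref{SCH} and \eqref{LOG} respectively. Uniqueness follows from Lemma \ref{Lmax} by linearity.\qed

\section{Existence result}\label{S3}

In the setting of Theorem \ref{T1}, Proposition \ref{P1}(i) shows that $L^0$, and hence $L$, satisfies \ND. It is therefore enough to construct a solution under \ND.

Let $\Pi_n$ be the projection onto the closed ball $B(0,n)$. Set
\[
F_n(t,\cdot)=\varrho_{1/n}*F(t,\Pi_n\,\cdot),\qquad f_n=\varrho_{1/n}*f,\qquad g_n=\varrho_{1/n}*g .
\]
These functions are bounded, with bounded spatial derivatives of all orders. The drifts $F_n$ satisfy \eqref{drift} with the same $K_0$. They grow at most linearly, uniformly in $n$, and converge to $F$ locally uniformly.

Let $X^{t,x}$ solve $dX=F_n(s,X)ds+dZ$ with $X_t=x$, and define
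\[
u_n(t,x)=\E\Big[g_n(X_T^{t,x})+\int_t^Tf_n(s,X_s^{t,x})\,ds\Big].
\]
The process $X^{t,x}-Z$ solves an ordinary differential equation with coefficients smooth in space. So $u_n$ has bounded continuous spatial derivatives of all orders. By the Markov property and It\^o's formula, $u_n$ solves the backward Kolmogorov equation, that is, \eqref{PDE} with data $(F_n,f_n,g_n)$; compare \cite[Section 2]{CSZ}.

By Section \ref{S2}, $u_n$ and $Du_n$ are bounded and equicontinuous in $x$, uniformly in $n$ and $t$. By \eqref{weak}, for fixed $\varepsilon$ the functions $\varrho_\varepsilon*u_n$ and $\varrho_\varepsilon*Du_n$ are Lipschitz in $t$, uniformly in $n$ and locally uniformly in $x$. Hence $(u_n,Du_n)$ is locally equicontinuous in $(t,x)$. A subsequence converges locally uniformly to some $(u,Du)$, and dominated convergence in \eqref{weak} shows that $u$ is a solution. This completes the proof of Theorem \ref{T2} and of the first part of Theorem \ref{T1}.\qed

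\section{Proof of the property \GA{} in the indicated cases}\label{S4}

\begin{lem}[A criterion for the gradient bound]\label{Lcrit}
Suppose that there are $\delta\in(0,1/2]$ and $c_0,C_0>0$ such that, for all large $|\xi|$,
\[
\|P_{C_0|\xi|^{-\alpha}}\varphi\|_\infty\le(1-c_0)\|\varphi\|_\infty,\qquad\varphi\in\B(\xi,\delta).
\]
Then \GA{} holds.
\end{lem}

\begin{proof}
Iterating the assumption and using \eqref{LP}, we get $\|P_t\Delta_j\varphi\|_\infty\le C\exp(-ct2^{j\alpha})\|\varphi\|_\infty$ for $t\le1$ and large $j$. For the remaining $j$ this bound is trivial. Hence
\[
\|DP_t\varphi\|_\infty\le C\sum_{j\ge0}2^j\exp(-ct2^{j\alpha})\|\varphi\|_\infty\le Ct^{-1/\alpha}\|\varphi\|_\infty .\qedhere
\]
\end{proof}

\subsection{The converse statement in Theorem \ref{T1}}

Let $\varphi\in\B(\xi,1/2)$ with $\lambda=|\xi|\ge1$. The function $u(t,\cdot)=(T-t)P_{T-t}\varphi$ solves \eqref{PDE} with $F=0$, $g=0$ and $f(t,\cdot)=P_{T-t}\varphi$. On $\B(\xi,1/2)$ the $C_b^s$ norm is comparable to $\lambda^s\|\cdot\|_\infty$, uniformly in $\xi$. Applying \eqref{SCH} to the real and imaginary parts of $u$, we obtain
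\[
t\lambda^{\alpha+\beta}\|P_t\varphi\|_\infty\le C\lambda^\beta\|\varphi\|_\infty,\qquad t\le T .
\]
For large $\lambda$ we may take $t=2C\lambda^{-\alpha}$, and Lemma \ref{Lcrit} applies.\qed

\subsection{Proof of Proposition \ref{P1}}

(i) Apply \GA{} to $\varphi=e^{i\xi\cdot x}$ with $|\xi|\ge e\Lambda$ and $t=(e\Lambda/|\xi|)^\alpha$. This gives $t\re\psi(\xi)\ge1$.

(ii) Let $\lambda=|\xi|$ be large and $\tau=2\Lambda\lambda^{-\alpha}$, so that $|\E e^{i\xi\cdot Z_\tau}|\le e^{-2}$. Use Lemma \ref{Lsplit} with $\gamma=\alpha$. For $\varphi\in\B(\xi,\delta)$, \eqref{B2} gives
\[
\big|\varphi(x+Z_\tau)-e^{i\xi\cdot(Z_\tau-b_r\tau)}\varphi(x+b_r\tau)\big|\le\big(\delta\lambda|M_\tau|+2\cdot\mathbf 1_{N_\tau\ne0}\big)\|\varphi\|_\infty .
\]
Thus $\|P_\tau\varphi\|_\infty\le(e^{-2}+\frac14+\delta\lambda r)\|\varphi\|_\infty$. The number $\lambda r$ does not depend on $\lambda$, so Lemma \ref{Lcrit} applies for small $\delta$.

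(iii) Assumption (NDa) of \cite{CMP} includes the existence of a $C^2$ density $p(t,\cdot)$ of $Z_t$ and the bound $\E|Z_t|^{\alpha/2}\le Ct^{1/2}$, $t\le1$. Hence $|1-e^{-t\psi(\xi)}|\le C(t|\xi|^\alpha)^{1/2}$. Taking $t|\xi|^\alpha$ equal to a small constant gives \UB{\alpha}. Assumption (NDb) includes $\int|y|^\beta|Dp(t,y)|dy\le Ct^{(\beta-1)/\alpha}$, $t\le1$. Hence
\[
|\xi|e^{-t\re\psi(\xi)}=\Big|\int(e^{i\xi\cdot y}-1)\,\p_{\xi/|\xi|}p(t,y)\,dy\Big|\le C|\xi|^\beta t^{(\beta-1)/\alpha}.
\]
Taking $t|\xi|^\alpha$ equal to a large constant gives \ND.\qed

\section{Proof of the optimality result}\label{S5}

It suffices to prove Theorem \ref{T3} for $d=1$. In higher dimension one takes independent copies of the process as coordinates, and lets the data depend on $x_1$ only.

The assumption on $\beta$ allows us to fix $\vartheta$ with
\begin{equation}\label{theta}
\frac\alpha\gamma<\vartheta<\frac{1-\alpha}\beta<1 .
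\end{equation}
We also fix an odd integer $q>4/\alpha$. In this section constants depend only on $\alpha,\beta,\gamma,\vartheta,q$.

\subsection{A family of operators satisfying the gradient bound}

Let $(a_k)_{k\ge1}$ be numbers in $[0,1]$ such that
\begin{equation}\label{summ}
\sum_k2^{k\alpha}a_k^\gamma<\infty .
\end{equation}
Let $S^k,V^k$, $k\ge1$, be independent random walks on $\Z$ in continuous time, which make each of the jumps $+1$ and $-1$ at rate $2^{k\alpha}$. Set
\begin{equation}\label{defZ}
U^k=S^k+qV^k,\qquad Z=\sum_{k\ge1}\big(a_kU^k+2^{-k}V^k\big).
\end{equation}
The series converges in $L^2$ and defines a symmetric pure jump L\'evy process. Its $k$-th term makes each of the jumps $\pm a_k$ and $\pm(qa_k+2^{-k})$ at rate $2^{k\alpha}$. Since $\gamma>\alpha$, \eqref{summ} gives $\int|z|^\gamma\nu(dz)<\infty$.

\begin{lem}\label{Lfam}
For every such sequence $(a_k)$, condition \GA{} holds.
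\end{lem}

\begin{proof}
Given $|\xi|\ge2$, choose $k$ with $1\le2^{-k}|\xi|<2$, and let $t=2^{-k\alpha}\le2|\xi|^{-\alpha}$. At time $t$, the $k$-th term of \eqref{defZ} equals $0$ if $S^k_t=V^k_t=0$. It equals $2^{-k}$ if $S^k_t=-q$ and $V_t^k=1$. Each event has probability at least $c=e^{-4}/q!$. For $\varphi\in\B(\xi,1/10)$, independence and \eqref{B2} yield
\[
\|P_t\varphi\|_\infty\le(1-2c)\|\varphi\|_\infty+c\|\varphi+\varphi(\cdot+2^{-k})\|_\infty\le\big(1-2c+c(2\cos\tfrac12+\tfrac15)\big)\|\varphi\|_\infty .
\]
As $2\cos\frac12+\frac15<2$, Lemma \ref{Lcrit} applies.
\end{proof}

\subsection{Loss of regularity at one scale}

We begin with a counting lemma. Let $C_1=200(q+1)\sum_{i\ge0}(i+1)2^{-i\alpha}$. For an integer $J\ge1$ define
\[
\U=\Big\{U=(U_{l,i})_{0\le l,i<J}\in\Z^{J\times J}:\ \sum_{l,i}(i+1)|U_{l,i}|\le C_1J\Big\}.
\]

\begin{lem}\label{Lcode}
There is an integer $C_2\ge2$ with the following property. Let $J,N\ge1$ be integers and $Q=2^{C_2J}$. Then there are $m_l,\mu_i\in\{1,\dots,Q\}$, $0\le l,i<J$, such that the form
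\[
\mathcal L(U)=\sum_{l,i}(N+m_l)\,\mu_i\,U_{l,i}
\]
is injective on $\U$.
\end{lem}

\begin{proof}
We have
\[
\#\U\le2^{C_1J}\sum_{U\in\Z^{J\times J}}2^{-\sum(i+1)|U_{l,i}|}\le\Big(2^{C_1}\prod_{i\ge0}\frac{1+2^{-i-1}}{1-2^{-i-1}}\Big)^J .
\]
So we can choose $C_2$ with $Q>(\#\U)^2$ for all $J$. We now use the Schwartz--Zippel argument: draw the $m_l$ and $\mu_i$ independently and uniformly. If $U$ has a non-zero column $i$, then $\sum_l(N+m_l)U_{l,i}$ vanishes with probability at most $1/Q$. When this sum is not zero, $\mathcal L(U)=0$ for at most one value of $\mu_i$. Hence $\P(\mathcal L(U)=0)\le2/Q$. A union bound over the pairs of distinct elements of $\U$ concludes the proof.
\end{proof}

Fix $\varepsilon\in(0,1/2)$ such that
\begin{equation}\label{eps}
5C_2\varepsilon<\min\{1-\alpha-\vartheta\beta,\ \gamma\vartheta-\alpha,\ 1-\vartheta\}.
\end{equation}
This is possible by \eqref{theta}. For a large integer $n$ put
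\[
J=\lfloor\varepsilon n\rfloor,\quad Q=2^{C_2J},\quad N=\lceil2^{(1-\vartheta)n}\rceil,\quad H=Q2^{-n},\quad\sigma=2^{-n\alpha},\quad\tau_n=J\sigma ,
\]
and take $m_l,\mu_i$ from Lemma \ref{Lcode}. Note that $Q\le N$.

\smallskip\noindent\emph{The jumps.} In the window $n-J<k\le n$ we set
\begin{equation}\label{window}
a_{n-i}=NH\mu_i,\qquad0\le i<J .
\end{equation}
These numbers are at most $\bar a:=NHQ\le2Q^22^{-\vartheta n}$. By \eqref{eps},
\begin{equation}\label{small1}
\sum_{n-J<k\le n}2^{k\alpha}a_k^\gamma\le CQ^42^{-(\gamma\vartheta-\alpha)n}\longrightarrow0\qquad(n\to\infty).
\end{equation}

\smallskip\noindent\emph{The drift.} Call $[l\sigma,l\sigma+\sigma J^{-2}]$, $0\le l<J$, the transition intervals. Let $w:[0,\tau_n]\to[1,2]$ be the continuous function with $w(0)=1$ which is affine on each transition interval and equals
\[
w_l:=1+m_l/N\qquad\text{on }[l\sigma+\sigma J^{-2},(l+1)\sigma].
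\]
Then
\begin{equation}\label{wprime}
|w'|\le\frac{J^2Q}{N\sigma}\le J^2Q\,2^{-(1-\alpha-\vartheta)n}.
\end{equation}
Let $\rho=J^2\bar a$, which tends to $0$, and define
\[
F_n(s,x)=-\frac{w'(s)}{w(s)}\max\{-\rho,\min\{x,\rho\}\}.
\]
This drift is Lipschitz in $x$. By \eqref{eps},
\begin{equation}\label{small2}
\sup_s\|F_n(s,\cdot)\|_{C_b^\beta}\le C\|w'\|_\infty\rho^{1-\beta}\le CJ^4Q^32^{-(1-\alpha-\vartheta\beta)n}\longrightarrow0\qquad(n\to\infty).
\end{equation}

\begin{PROP}\label{Pone}
There is $c>0$ such that for all large $n$ one can find $r_n>0$ and $f_n$, with $r_n\to0$ and $\|f_n\|_{L^\infty([0,\tau_n],C_b^\beta)}\le3$, having the following property. Let $(a_k)$ satisfy \eqref{summ}, \eqref{window} and
\begin{equation}\label{tail}
\sum_{k>n}2^{k\alpha}a_k^2\le4^{-n}.
\end{equation}
Let $X^x$ solve $dX=F_n(s,X)ds+dZ$ with $X_0=x$, and put $u_n(x)=\E\int_0^{\tau_n}f_n(s,X_s^x)ds$. Then
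\[
2u_n(0)-u_n(r_n)-u_n(-r_n)\ge c\,r_n^{\alpha+\beta}|\log r_n|^{1-\alpha/2}.
\]
\end{PROP}

\begin{proof}
We take $r=r_n=B\sqrt J\,2^{-n}$, where the constant $B\ge1$ is fixed in step (ii). Write $Z=Z^-+Z^\circ+Z^+$, according as $k\le n-J$, $n-J<k\le n$ or $k>n$ in \eqref{defZ}. By \eqref{tail},
\begin{equation}\label{Zplus}
\E\Big|\int_0^sw\,dZ^+\Big|^2\le C\tau_n\sum_{k>n}2^{k\alpha}(a_k^2+4^{-k})\le CJ4^{-n},\qquad s\le\tau_n .
\end{equation}

\smallskip\noindent\emph{(i) Reduction to a linear equation.}
Let $\Omega_0$ be the event on which the following three properties hold on $[0,\tau_n]$:
\begin{itemize}
\item the walks with $k\le n-J$ do not jump;
\item the walks of the window do not jump during the transition intervals;
\item $\sup_s|\int_0^sw\,d(Z^\circ+Z^+)|\le\rho/2$.
\end{itemize}
The first property fails with probability at most $CJ2^{-J\alpha}$. The walks of the window jump at total rate at most $C/\sigma$, so the second fails with probability at most $C/J$. The jumps of $Z^\circ$ are bounded by $C\bar a$. By Doob's inequality and \eqref{Zplus}, the third property fails with probability at most $CJ\bar a^2/\rho^2=CJ^{-3}$. Thus $\P(\Omega_0)\ge0.99$ for large $n$.

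For large $n$ we also have $r\le\rho/2$. On $\Omega_0$, and for $|x|\le r$, the solution of the linear equation $dX=-(w'/w)Xds+dZ$ started at $x$ then stays in $[-\rho,\rho]$. So it coincides with $X^x$, that is,
\begin{equation}\label{linear}
w(s)X_s^x=x+\int_0^sw\,dZ^\circ+\int_0^sw\,dZ^+,\qquad s\le\tau_n .
\end{equation}

\smallskip\noindent\emph{(ii) Concentration near a sparse set.}
Fix $s\le\tau_n$. Let $U_{l,i},S_{l,i},V_{l,i}$ be the increments of $U^{n-i},S^{n-i},V^{n-i}$ over $(l\sigma,(l+1)\sigma]\cap[0,s]$. Since $w_la_{n-i}=H(N+m_l)\mu_i$, we have on $\Omega_0$
\[
\int_0^sw\,dZ^\circ=H\mathcal L(U)+\sum_{l,i}w_l2^{i-n}V_{l,i}.
\]
For $y\in\Z$ let $\langle y\rangle$ be the integer nearest to $y/q$. There is no tie, because $q$ is odd. We have $V_{l,i}=\langle U_{l,i}\rangle-\langle S_{l,i}\rangle$. Hence \eqref{linear} becomes
\begin{equation}\label{decomp}
w(s)X_s^x=x+\Psi(U)+\mathcal R,
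\end{equation}
where
\[
\Psi(U)=H\mathcal L(U)+\sum_{l,i}w_l2^{i-n}\langle U_{l,i}\rangle,\qquad\mathcal R=\int_0^sw\,dZ^+-\sum_{l,i}w_l2^{i-n}\langle S_{l,i}\rangle .
\]

The variables $\langle S_{l,i}\rangle$ are independent and symmetric. Each vanishes unless the corresponding walk makes more than $q/2$ jumps in the corresponding interval. That number of jumps is a Poisson variable with mean at most $2\cdot2^{-i\alpha}$. So $\E\langle S_{l,i}\rangle^2\le C2^{-i\alpha q/2}$. Since $\alpha q>4$, this and \eqref{Zplus} give a constant $C_3\ge1$ with
\[
\E\mathcal R^2\le CJ4^{-n}\Big(1+\sum_{i\ge0}4^i2^{-i\alpha q/2}\Big)\le C_3J4^{-n}.
\]
We choose $B=100\sqrt{C_3}$. Then $\P(|\mathcal R|>r/10)\le0.01$. Moreover $\E|U_{l,i}|\le2(q+1)2^{-i\alpha}$, so Markov's inequality and the choice of $C_1$ give $\P(U\notin\U)\le0.01$.

Let $\Sigma=\Psi(\U)$, a finite deterministic set which does not depend on $s$. For $U\in\U$ and large $n$,
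\[
|\Psi(U)-H\mathcal L(U)|\le2C_1J2^{J-n}\le H/4,
\]
because $Q\ge4^J$. The form $\mathcal L$ is integer valued and injective on $\U$. Distinct points of $\Sigma$ are therefore at distance at least $H/2$, which exceeds $10r$ for large $n$.

\smallskip\noindent\emph{(iii) The source.}
Define
\[
f_n(s,x)=r^\beta\big(1-r^{-1}\operatorname{dist}(w(s)x,\Sigma)\big)^+ .
\]
This function takes values in $[0,r^\beta]$ and is $2r^{\beta-1}$-Lipschitz in $x$, so its $C_b^\beta$ norm is at most $3$. For each $s$, with probability at least $0.97$, \eqref{decomp} holds with $\Psi(U)\in\Sigma$ and $|\mathcal R|\le r/10$. In that case $f_n(s,X_s^0)\ge0.9\,r^\beta$ and $f_n(s,X_s^{\pm r})\le0.1\,r^\beta$. Consequently
\[
2u_n(0)-u_n(r)-u_n(-r)\ge(0.97\cdot1.6-0.03\cdot2)\,\tau_nr^\beta\ge\tau_nr^\beta=B^{-\alpha}J^{1-\alpha/2}r^{\alpha+\beta}.
\]
Finally $2^{-n}\le r<1$, so $J\ge c|\log r|$.
\end{proof}

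\subsection{Final derivation of Theorem \ref{T3}}

By \eqref{small1} and \eqref{small2}, we can choose large integers $n_1<n_2<\cdots$ with the following properties:
\begin{itemize}
\item $n_{j+1}>2n_j$, so that the windows are disjoint;
\item $\sum_j\tau_{n_j}\le T$, and the norms in \eqref{small2} are at most $K_0$;
\item the sum in \eqref{small1} is at most $1$ for $n=n_1$, and at most $2^{-j}4^{-n_j}$ for $n=n_{j+1}$.
\end{itemize}
Define $a_k$ by \eqref{window} in these windows, and $a_k=0$ elsewhere. Then $a_k\le1$ and \eqref{summ} holds. Since $a_k^2\le a_k^\gamma$, \eqref{tail} holds for every $n=n_j$. By Lemma \ref{Lfam}, the generator of \eqref{defZ} satisfies \GA.

Let $t_j=\sum_{i>j}\tau_{n_i}$ for $j\ge0$. On $[t_j,t_{j-1})$, $j\ge1$, set
\[
F(t,\cdot)=F_{n_j}(t-t_j,\cdot),\qquad f(t,\cdot)=\epsilon_jf_{n_j}(t-t_j,\cdot),
\]
with signs $\epsilon_j$ to be chosen. At all other times set $F=f=0$. For any choice of signs, Theorem \ref{T2} provides a unique solution $u$ with $g=0$. By \eqref{FK} and induction on $j$,
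\[
u(t_j,\cdot)=\varphi_j+\epsilon_ju_{n_j},
\]
where $\varphi_j$ depends only on $\epsilon_1,\dots,\epsilon_{j-1}$. We choose the signs successively, so that the second differences of $\varphi_j$ and $\epsilon_ju_{n_j}$ at $0$, with step $r=r_{n_j}$, do not have opposite signs. Proposition \ref{Pone} then gives
\[
r\,\omega_u(r)\ge|2u(t_j,0)-u(t_j,r)-u(t_j,-r)|\ge c\,r^{\alpha+\beta}|\log r|^{1-\alpha/2}.
\]
This is the first assertion of the theorem.

If $\gamma(1-\alpha)/\alpha>1$, we can take $\vartheta<1-\alpha$ in \eqref{theta}, and require $5C_2\varepsilon<1-\alpha-\vartheta$ in addition to \eqref{eps}. Then $\|w'\|_\infty\to0$ by \eqref{wprime}. The same proof applies to the untruncated drifts $F_n(s,x)=-w'(s)x/w(s)$.\qed

\appendix
\section{Proof of two technical results}\label{APP}

\subsection{Proof of Lemma \ref{Lsplit}}

The average of $1-\cos\xi\cdot z$ over the ball $\{|\xi|\le1/r\}$ is at least $c_d\min(1,|z|^2/r^2)$. Averaging \UB{\gamma} over this ball, we get for $r\le1$
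\[
\varpi(r):=r^{-2}\tr A+\int\min(1,|z|^2/r^2)\,\nu(dz)\le C_d\Lambda r^{-\gamma}.
\]
With $R=(8C_d\Lambda)^{1/\gamma}$ this reads $\tau\varpi(r)\le1/8$. In the L\'evy--It\^o decomposition of $Z$, let $N$ be the sum of the jumps larger than $r$. Let $M$ be the Brownian part plus the compensated sum of the other jumps. Then $\P(N_\tau\ne0)\le\tau\varpi(r)$ and $\E|M_s|^2\le sr^2\varpi(r)$.\qed

\subsection{Proof of Lemma \ref{Lpoin}}

We use the semigroup interpolation of Bakry and \'Emery. The derivative of $\sigma\mapsto P_\sigma|P_{s-\sigma}\varphi|^2$ is $P_\sigma\Gamma(P_{s-\sigma}\varphi)$. Translation invariance and Jensen's inequality give $\Gamma(P_{s-\sigma}\varphi)\le P_{s-\sigma}\Gamma(\varphi)$. It remains to integrate over $\sigma\in[0,s]$.\qed

\end{document}
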